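\documentclass[reqno,a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\FC}{\mathbb{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\Hilb}{\mathscr{H}\mathrm{ilb}}
\newcommand{\BGrb}{\mathscr{BG}\mathrm{rb}^{\nabla}_{\mathrm{par}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\qen}{\hfill$\triangleleft$}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Joint Covers and the 2-Hilbert Space of a Bundle Gerbe}
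\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bunk's theorem that the sections of a
hermitean bundle gerbe with connection form a 2-Hilbert space. Its basis is one
extension lemma, by which morphisms between finitely many sections can be
computed as ordinary bundle maps over any manifold that jointly covers them.
The additive and module structures then inherit their coherence from
finite-dimensional Hilbert spaces, kernels are obtained from a polynomial in
$f^*f$, and the symmetry of the inner product is the cyclicity of a trace.
We construct no descended vector bundles, and we do not need the closed module
structure over higher functions on which the earlier proofs rest.
\end{abstract}

\section*{Notation}

\begin{itemize}
\item $\Hilb$ is the category of finite-dimensional complex Hilbert spaces and
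all linear maps. For $V \in \Hilb$, $V^*$ is the dual space. For a morphism $f$,
$f^*$ is the adjoint.
\item Manifolds and maps are smooth. Vector bundles are hermitean, carry a
hermitean connection, and have finite, locally constant rank, which may be zero.
We omit pullbacks that are clear from the context.
\item For a surjective submersion $T \to M$, we write $T^{[k]}$ for the $k$-fold
fibre product of $T$ over $M$.
\end{itemize}

\section{Introduction}

\subsection{Higher prequantisation}

Geometric prequantisation assigns to a line bundle with connection the inner
product space of its sections. When the symplectic form is replaced by a 3-form,
the line bundle is replaced by a bundle gerbe $\CG$ with
connection~\cite{Murray}. In Waldorf's 2-category of bundle gerbes~\cite{Waldorf},
a section of $\CG$ can be defined as a morphism to $\CG$ from the trivial gerbe
$\CI_0$. Sections therefore form a category, and one expects it to be a
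categorified Hilbert space.

This expectation was confirmed by Bunk, S\"amann and
Szabo~\cite[Theorem~5.9]{BSS}; see also the exposition~\cite{BS}. The main
theorem of Bunk's thesis~\cite[Section~4.4]{Bunk} establishes it for a notion of
2-Hilbert space formulated in terms of two-variable adjunctions. That is the
theorem we prove here, with the same category, module action and pairing.

\subsection{A glance at the earlier proofs}

The difficulty is that each section lives on its own surjective submersion,
while a morphism of sections is an equivalence class of bundle maps on further
refinements. Even an identity morphism is represented by a non-trivial bundle
map. The proofs in~\cite{BSS,Bunk} first construct direct sums and a closed
structure on the morphism categories of bundle gerbes, and then specialise. In
\cite{Bunk} this involves the descent of sections to a minimal submersion
(Appendix~A.2), direct computations for the additive structure (Appendix~B.1),
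the construction of kernels and cokernels on refinements (Section~3.1), and an
adjunction transported through the descent equivalence (Appendix~B.2).

We replace these steps by allowing a morphism to be specified along maps that
need not be submersions, such as diagonals. Identities, inclusions and
distributors are then the obvious maps of vector bundles, and every equation
between them can be tested in a fibre.

The ingredients have precedents. Lemma~\ref{st:extension} is a form of the sheaf
property of parallel sections, and its special case for surjective submersions is
in~\cite[Appendix~A.2]{Bunk}, following~\cite{Waldorf}. General common refinements
are used to define 2-morphisms in~\cite{FNSW,NW}. The cancellation of the twist in
a bundle of homomorphisms is familiar from~\cite{BCMMS,STV}. The use of adjoints
and inner products to split morphisms goes back to Baez~\cite{Baez}, and for its
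formulation by traces see~\cite{CFHPS}. The morphism $g$ in
Proposition~\ref{st:abelian} is the Moore--Penrose inverse~\cite{Penrose,CL}.
Our contribution is to combine these ideas into a direct proof. No result from
these references is assumed.

\subsection{Outline and main results}

In Section~\ref{sect:sections} we recall the definitions and prove the extension
lemma. Section~\ref{sect:structures} derives the module structure, the trace and
the abelian property. The main result is Theorem~\ref{st:main} in
Section~\ref{sect:2Hspace}. It contains one finiteness condition, which is
automatic if the base is connected or compact. This condition is tacit
in~\cite{Bunk}, and it holds exactly when the pairing takes values in $\Hilb$
(Remark~\ref{rmk:finiteness}).

\section{Sections of bundle gerbes}
\label{sect:sections}

\subsection{The category of sections}

Fix a bundle gerbe $\CG$ with connection on a manifold $M$. It consists of a
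surjective submersion $Y \to M$, a line bundle $L \to Y^{[2]}$, an associative,
unitary, parallel multiplication
$\mu \colon L_{y_0,y_1} \otimes L_{y_1,y_2} \to L_{y_0,y_2}$, and a curving, which
will play no role. The trivial gerbe $\CI_0$ has $Y = M$, trivial $L$ and $\mu$,
and zero curving.

\begin{definition}[Section]
A \emph{section} $A = (E,\alpha,Z)$ of $\CG$ consists of a surjective submersion
$Z \to Y$, a vector bundle $E \to Z$, and a unitary, parallel isomorphism
\[
  \alpha_{z_0,z_1} \colon E_{z_1} \longrightarrow E_{z_0} \otimes L_{y_0,y_1}
\]
over $Z^{[2]} = Z \times_M Z$, where $y_i$ is the image of $z_i$. Over $Z^{[3]}$
we require
\begin{equation}
\label{eq:alpha}
  (1 \otimes \mu)\, (\alpha_{z_0,z_1} \otimes 1)\, \alpha_{z_1,z_2}
  = \alpha_{z_0,z_2}\,.
\end{equation}
\end{definition}

Throughout, $A' = (E',\alpha',Z')$, $A_i = (E_i,\alpha_i,Z_i)$, and so on.

\begin{definition}[Joint cover, intertwiner]
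A \emph{joint cover} of a finite list of sections $A_1,\dots,A_n$ is a manifold $T$
with a map to $Y$ and lifts $u_i \colon T \to Z_i$ of this map, such that the
composite $T \to M$ is a surjective submersion. An \emph{intertwiner from $A_i$ to
$A_j$ over $T$} is a parallel bundle map $\psi \colon u_i^*E_i \to u_j^*E_j$ with
\begin{equation}
\label{eq:intertwiner}
  (\alpha_j)_{u_jt_0,u_jt_1}\, \psi_{t_1}
  = (\psi_{t_0} \otimes 1)\, (\alpha_i)_{u_it_0,u_it_1}
  \qquad \text{for all } (t_0,t_1) \in T^{[2]}\,.
\end{equation}
\end{definition}

The \emph{standard} joint cover is $Z_1 \times_Y \dots \times_Y Z_n$, and every
other joint cover maps to it. This map need not be surjective or a submersion. For
instance, $Z$ is a joint cover of the list $A,A$, mapping diagonally to
$Z \times_Y Z$.

In this language, the category of sections
$\Gamma = \BGrb(M)(\CI_0,\CG)$ of~\cite[Sections~2.2 and~4.2]{Bunk} is defined as
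follows. A morphism $A \to A'$ is represented by a surjective submersion
$W \to Z \times_Y Z'$ and an intertwiner over $W$. Two representatives are
equivalent if they agree after pullback to a manifold $X$ which has surjective
submersions to both $W$'s, commuting with the maps to $Z \times_Y Z'$. To compose
morphisms $A \to A'$ and $A' \to A''$, represented over $W$ and $W'$, one composes
their pullbacks to $W \times_{Z'} W'$.

\subsection{Morphisms over joint covers}

Given $A$ and $A'$, put $S = Z \times_Y Z'$ and $H = \Hom(E,E') \to S$. Consider
$(s_0,s_1) \in S^{[2]}$ with $s_i = (z_i,z_i')$. The same line $L_{y_0,y_1}$ occurs
in $\alpha_{z_0,z_1}$ and in $\alpha'_{z_0',z_1'}$, so we can define
\begin{equation}
\label{eq:c}
  c_{s_0,s_1} \colon H_{s_1} \to H_{s_0}\,, \qquad
  c_{s_0,s_1}(h) \otimes 1_L = \alpha'_{z_0',z_1'}\; h\; \alpha_{z_0,z_1}^{-1}\,.
\end{equation}
This is a unitary, parallel isomorphism over $S^{[2]}$. When we insert
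\eqref{eq:alpha} for $\alpha$ and $\alpha'$, the two copies of $\mu$ cancel, leaving
$c_{s_0,s_1}\, c_{s_1,s_2} = c_{s_0,s_2}$. For a joint cover $u \colon T \to S$,
condition~\eqref{eq:intertwiner} now reads $c_{ut_0,ut_1} \psi_{t_1} = \psi_{t_0}$.

\begin{lemma}[Extension]
\label{st:extension}
Let $u \colon T \to S$ be a joint cover of $A,A'$. Every intertwiner $\psi$ over $T$
is the pullback of exactly one intertwiner $f$ over $S$.
\end{lemma}

\begin{proof}
For $s \in S$, choose $t \in T$ over the same point of $M$. We are forced to set
\[
  f_s = c_{s,ut}\, \psi_t\,.
\]
Another choice $t'$ gives $c_{s,ut'}\psi_{t'} = c_{s,ut}\, c_{ut,ut'}\psi_{t'}
= c_{s,ut}\psi_t$, so $f$ is well defined. A local section of $T \to M$ lets $t$
depend smoothly on $s$, locally on $S$. Hence $f$ is smooth and parallel, because
$c$ and $\psi$ are. Finally, $c_{s_0,s_1} f_{s_1} = c_{s_0,ut}\psi_t = f_{s_0}$ and
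$f_{ut} = c_{ut,ut}\psi_t = \psi_t$.
\end{proof}

\begin{proposition}
\label{st:restriction}
For every joint cover $T$ of $A_1,\dots,A_n$, restriction to $T$ identifies
$\Gamma(A_i,A_j)$ with the intertwiners from $A_i$ to $A_j$ over $T$. The category
$\Gamma$ is $\FC$-linear and has adjoints $f \mapsto f^*$. Over $T$, composition,
identities, linear combinations and adjoints are all computed fibrewise.
\end{proposition}

\begin{proof}
By Lemma~\ref{st:extension}, each representative of a morphism $A \to A'$ is the
pullback of an intertwiner $f$ over $S$, and so is equivalent to $f$. Equivalent
representatives give the same $f$, by uniqueness for the joint cover $X$. Thus a
morphism is precisely an intertwiner over $S$, whose values we write as
$f(z',z) \colon E_z \to E'_{z'}$. Restriction to $T$ means pullback along
$T \to S$, and it is bijective by the same lemma.

By definition, a composite $gf$ is represented over $Z \times_Y Z' \times_Y Z''$ by
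$g(z'',z') f(z',z)$. Hence, at every point of this fibre product,
\begin{equation}
\label{eq:composition}
  (gf)(z'',z) = g(z'',z')\, f(z',z)\,,
\end{equation}
so restriction preserves composition. The lemma for the diagonal
$Z \to Z \times_Y Z$ provides a morphism $e$ with $e(z,z) = 1$, and
\eqref{eq:composition} shows that $e = 1_A$. Fibrewise linear combinations of
intertwiners are intertwiners. So are fibrewise adjoints, since $\alpha,\alpha'$ are
unitary and the connections are hermitean. We define both operations over $S$; they
evidently commute with pullback.
\end{proof}

\section{Categorical structures on sections}
\label{sect:structures}

\subsection{Direct sums and the module action}

For $V \in \Hilb$, regarded as a trivial bundle with trivial connection, set
\[
  A \oplus A' = (E \oplus E',\, \alpha \oplus \alpha',\, Z \times_Y Z')\,, \qquad
  A \otimes V = (E \otimes V,\, \alpha \otimes 1_V,\, Z)\,,
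\]
and let $0$ be the zero bundle on $Y$. On morphisms, set
\[
  (f \oplus f')\big((x,x'),(z,z')\big) = f(x,z) \oplus f'(x',z')\,, \qquad
  (f \otimes \phi)(z',z) = f(z',z) \otimes \phi\,.
\]
These are functors by~\eqref{eq:composition}. They are the operations
of~\cite{Bunk}, where $A \otimes V$ is described as the tensor product of $A$ with
the constant higher function $(M \times V, 1, M)$, a section of $\CI_0$.

A joint cover of a list of sections is also a joint cover of everything built from
that list by $\oplus$, $\otimes V$ and $0$. Restriction to it commutes with these
operations, on objects and on morphisms.

\begin{proposition}
\label{st:module}
The category $\Gamma$ is additive, $\oplus$ is its biproduct, and $\otimes$ makes
the cartesian monoidal category $(\Gamma,\oplus,0)$ a rig-module category over
$\Hilb$.
\end{proposition}

\begin{proof}
We need the inclusions and projections of a direct sum, the associator, unitors and
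symmetry of $\oplus$, and isomorphisms
\begin{gather*}
  (A \otimes V) \otimes W \cong A \otimes (V \otimes W)\,, \qquad
  A \otimes \FC \cong A\,, \qquad
  0 \otimes V \cong 0 \cong A \otimes 0\,, \\
  (A \oplus A') \otimes V \cong (A \otimes V) \oplus (A' \otimes V)\,, \qquad
  A \otimes (V \oplus W) \cong (A \otimes V) \oplus (A \otimes W)\,.
\end{gather*}
In each case, take the usual map of vector bundles over the standard joint cover of
the sections that occur as variables. It is parallel and commutes with the
$\alpha$'s, so it defines a morphism by Proposition~\ref{st:restriction}. Every joint
cover of the variables maps to the standard one, so this morphism restricts to the
usual bundle map over each of them.

Each biproduct identity, naturality square and coherence axiom is an equation
involving finitely many sections. Restrict it to a joint cover of these. In each
fibre it becomes the corresponding equation for $\Hilb$ acting on itself, which
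holds. Since restriction is injective, the equation holds in $\Gamma$.
\end{proof}

\subsection{The trace}

Let $f \in \Gamma(A,A)$. The function $z \mapsto \tr f(z,z)$ is locally constant on
$Z$, because $f$ is parallel. It is constant on the fibres of $Z \to M$,
by~\eqref{eq:intertwiner}. As $Z \to M$ is open and surjective, it is the pullback
of a function on $M$ that is constant on each connected component $M_j$. In
particular, $A$ has a well-defined rank over each $M_j$. From now on we assume:
\begin{equation}
\label{eq:F}
  \text{each section has non-zero rank over only finitely many components of $M$.}
  \tag{F}
\end{equation}
We may then define $\Tr(f) = \sum_j \tr f(z_j,z_j)$, where $z_j \in Z$ is any point
over $M_j$.

Given $A$ and $A'$, choose a point $(z_j,z_j') \in Z \times_Y Z'$ over each $M_j$.
The \emph{matrix} of $f \in \Gamma(A,A')$ is the following linear map between
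finite-dimensional Hilbert spaces:
\[
  \hat f = \bigoplus_j f(z_j',z_j) \colon
  \bigoplus_j E_{z_j} \longrightarrow \bigoplus_j E'_{z_j'}\,.
\]
The same points define matrices of all morphisms between $A$ and $A'$, including
endomorphisms. Taking matrices is linear and preserves identities, composition and
adjoints.

\begin{proposition}
\label{st:trace}
For $f \in \Gamma(A,A')$ and $g \in \Gamma(A',A)$ we have $\Tr(gf) = \Tr(fg)$.
A morphism is determined by its matrix, and $(f,f') \mapsto \Tr(f^*f')$ makes
$\Gamma(A,A')$ a finite-dimensional Hilbert space.
\end{proposition}

\begin{proof}
We have $\Tr(gf) = \tr(\hat g \hat f)$, which gives cyclicity and also
$\Tr(f^*f) = \sum_j \| f(z_j',z_j) \|^2$ for the Hilbert--Schmidt norm. The left-hand
side does not depend on the chosen points, and any point of $Z \times_Y Z'$ can be
among them. It therefore vanishes only if $f = 0$. Thus $f \mapsto \hat f$ is an
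isometric embedding into a finite-dimensional Hilbert space.
\end{proof}

\subsection{Kernels}

\begin{proposition}
\label{st:abelian}
The category $\Gamma$ is abelian.
\end{proposition}

\begin{proof}
Let $f \colon A \to A'$. Choose a real polynomial $q$ with $q(\lambda) = 1/\lambda$
for each non-zero eigenvalue $\lambda$ of $\hat f^* \hat f$, and set
\[
  g = q(f^*f)\, f^* \in \Gamma(A',A)\,, \qquad p = 1_A - gf\,.
\]
Then $\hat p$ is the orthogonal projection onto $\ker \hat f$. Since matrices
determine morphisms, $p = p^* = p^2$ and $fp = 0$.

Over the joint cover $Z$, the morphism $p$ is a parallel orthogonal projection on $E$
that commutes with $\alpha$. Its image is a subbundle preserved by the connection
and by $\alpha$, and so defines a section on $Z$. By
Proposition~\ref{st:restriction}, the inclusion of this subbundle is a morphism $k$
with $k^*k = 1$ and $kk^* = p$. It is a kernel of $f$: it is monic,
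$fk = fpk = 0$, and $fh = 0$ implies $h = ph = k(k^*h)$.

If $f$ is monic, then $fp = 0$ forces $p = 0$, that is, $gf = 1_A$. Hence $f$ is a
kernel of $1_{A'} - fg$. Indeed, $(1 - fg)f = 0$, and $(1 - fg)h = 0$ implies
$h = f(gh)$.

So the additive category $\Gamma$ has kernels, and every monomorphism is a kernel.
Taking adjoints gives the two dual statements.
\end{proof}

\section{The 2-Hilbert space of sections}
\label{sect:2Hspace}

We spell out the definition given in~\cite[Section~4.3]{Bunk}.

\begin{definition}[2-Hilbert space]
\label{def:2Hspace}
A \emph{2-Hilbert space} is an abelian category $\scH$, with a cartesian monoidal
structure $\oplus$ and a rig-module structure $\otimes$ over $\Hilb$, equipped with:
\begin{enumerate}
\item[(1)] functors $\langle -,- \rangle \colon \scH^\opp \times \scH \to \Hilb$ and
$\hom_r \colon \Hilb^\opp \times \scH \to \scH$, monoidal for $\oplus$ in each
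argument, and natural bijections
\[
  \Hilb\big(V, \langle A,A' \rangle\big) \cong \scH(A \otimes V, A')
  \cong \scH\big(A, \hom_r(V,A')\big)\,;
\]
\item[(2)] a natural isomorphism
$\langle A,A' \rangle \cong \langle A',A \rangle^*$ compatible with the rig-module
structure.
\end{enumerate}
\end{definition}

The pairing in~\cite{Bunk} is expressed through the \emph{bundle gerbe metric}
$[A,A'] = (H,c,S)$. This is the section of $\CI_0$ given by~\eqref{eq:c}. Morphisms
$a \colon A_1 \to A$ and $b \colon A' \to A_1'$ induce
$[a,b] \colon [A,A'] \to [A_1,A_1']$, which over a joint cover of the four sections
is $h \mapsto bha$. We write $1_{\CI_0} = (M \times \FC, 1, M)$.

\begin{theorem}
\label{st:main}
Let $\CG$ be a hermitean bundle gerbe with connection on $M$, and suppose that
\eqref{eq:F} holds, as it does whenever $\pi_0(M)$ is finite. Then its category of
sections $\Gamma$, with the operations $\oplus$ and $\otimes$ above, is a 2-Hilbert
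space with
\[
  \langle A,A' \rangle = \BGrb(M)\big(1_{\CI_0}, [A,A']\big)\,, \qquad
  \hom_r(V,A') = A' \otimes V^*\,.
\]
\end{theorem}

\begin{proof}
By Propositions~\ref{st:module} and~\ref{st:abelian}, only the data (1) and (2)
remain to be provided.

We first identify the pairing, by applying Proposition~\ref{st:restriction} to
$\CI_0$. The standard joint cover of $1_{\CI_0}$ and $[A,A']$ is $S$. An intertwiner
between them over $S$ is a parallel section $f$ of $H$ with
$c_{s_0,s_1} f_{s_1} = f_{s_0}$, which is the same as an element of $\Gamma(A,A')$.
Composition with $[a,b]$ sends $f$ to $bfa$. Hence $\langle -,- \rangle$ is the
functor $\Gamma(-,-)$, and it takes values in $\Hilb$ by
Proposition~\ref{st:trace}.

Ad (1): The connection and $\alpha$ act trivially on the factor $V$ of $E \otimes V$.
Thus, after choosing bases of $V$ and $W$, an intertwiner from $A \otimes V$ to
$A' \otimes W$ is just a matrix of intertwiners from $A$ to $A'$. In other words,
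the action on morphisms is an isomorphism
\begin{equation}
\label{eq:tensor}
  \Gamma(A,A') \otimes \Hilb(V,W) \overset{\cong}{\longrightarrow}
  \Gamma(A \otimes V, A' \otimes W)\,.
\end{equation}
It is natural in all four variables, because $\otimes$ is a functor. Taking one of
the two Hilbert spaces to be $\FC$, we find that
\[
  \Hilb\big(V,\Gamma(A,A')\big)\,, \qquad \Gamma(A \otimes V, A')\,, \qquad
  \Gamma(A, A' \otimes V^*)
\]
are all naturally isomorphic to $\Gamma(A,A') \otimes V^*$. The functors
$\Gamma(-,-)$ and $(-) \otimes (-)^*$ are additive in each argument, so they are
monoidal for biproducts.

Ad (2): Define
\[
  \sigma_{A,A'} \colon \Gamma(A,A') \to \Gamma(A',A)^*\,, \qquad
  \sigma_{A,A'}(f)(g) = \Tr(gf)\,.
\]
This map is injective, since $\Tr(f^*f) > 0$ for $f \neq 0$. It is therefore
bijective, since taking adjoints shows that the dimensions agree. Naturality is the
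identity $\Tr(g\,bfa) = \Tr(agb\,f)$. Being a natural transformation of functors
that are additive in each argument, $\sigma$ is compatible with $\oplus$. Finally,
\[
  \Tr\big( (g \otimes \chi)(f \otimes \phi) \big) = \Tr(gf)\, \tr(\chi\phi)
\]
for $\phi \colon V \to W$ and $\chi \colon W \to V$. Under~\eqref{eq:tensor},
$\sigma_{A \otimes V, A' \otimes W}$ is thus the tensor product of $\sigma_{A,A'}$
with the canonical isomorphism $\Hilb(V,W) \cong \Hilb(W,V)^*$. This is the
compatibility with the action.
\end{proof}

\begin{remark}
\label{rmk:finiteness}
Condition~\eqref{eq:F} cannot be weakened. Suppose that $A$ has non-zero rank over
infinitely many components $M_j$. Multiplication by their indicator functions gives
infinitely many linearly independent endomorphisms of $A$, so
$\langle A,A \rangle$ is not in $\Hilb$. This happens, for example, for the trivial
gerbe on a countably infinite disjoint union of copies of $\mathbb{R}^3$. Hence
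Theorem~\ref{st:main} covers every case in which the statement
of~\cite[Section~4.4]{Bunk} makes sense. \qen
\end{remark}

\section{Conclusions}

We have obtained the 2-Hilbert space of a bundle gerbe from
Lemma~\ref{st:extension} and linear algebra, working throughout in the original
category of sections. The curving was never used, and no assumption was made on the
Dixmier--Douady class. The known obstruction is unaffected: on a connected
manifold, a gerbe whose class is not torsion has only zero
sections~\cite[Section~4.2]{Bunk}.

Although we did not need it, the adjunction over higher functions
in~\cite[Section~3.2]{Bunk} can be read off in the same way. Let $(K,\kappa,X)$ be a
section of $\CI_0$. By Proposition~\ref{st:restriction}, the three sets of morphisms
in that adjunction consist of the intertwiners
\[
  E \otimes K \to E'\,, \qquad K \to \Hom(E,E')\,, \qquad E \to E' \otimes K^*
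\]
over the single joint cover $(Z \times_Y Z') \times_M X$. These correspond to one
another by the fibrewise tensor-hom adjunction.

\end{document}
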